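\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\PR}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\tW}{\tilde{\mathcal W}}
\newcommand{\eps}{\epsilon}
\newcommand{\dc}{d_{\square}}
\newcommand{\dl}{\delta_{\square}}

\title{A short proof of the variational principle for\\ constrained exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kenyon and Yin showed that the limiting normalization constant of an exponential random graph model with prescribed edge density is given by a constrained maximization over graphons, and that the random graph concentrates near the maximizers. Their proof rests on the large deviation principle of Chatterjee and Varadhan. We prove both theorems directly. The main step, an upper bound on the number of graphs near a graphon, becomes one application of Jensen's inequality. We then recover the first-order phase transition in the edge-triangle model.
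\end{abstract}

\section{Introduction}

Let $\G_n$ be the set of simple graphs with vertex set $[n]=\{1,\dots,n\}$. An exponential random graph model gives each $G\in\G_n$ a probability proportional to $\exp(n^2T(G))$. Usually $T$ is a linear combination of homomorphism densities, but it may be any continuous function on the space of graph limits. In the constrained model of Kenyon and Yin \cite{KY}, one conditions on the edge density being within $\alpha$ of a given value, lets $n\to\infty$, and then lets $\alpha\to0$.

The main results of \cite{KY} are a variational formula for the resulting normalization constant (Theorem \ref{main1} below) and exponential concentration near the maximizing set (Theorem \ref{main2}). The hard part of both is to bound from above the number of graphs that are close to a graphon $h$ \emph{after some relabeling}. Earlier proofs handle the relabelings with regularity partitions, or work instead with arbitrary dependent laws on the edges.

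Our approach is to use a single probability distribution that already averages over all relabelings: the law of a random graph sampled from $h$, with $h$ moved slightly away from $0$ and $1$. A relabeling that brings $G$ close to $h$ singles out a set of vertex positions of volume $n^{-n}$. Jensen's inequality on this set shows that $G$ is sampled with fairly large probability. Probabilities sum to one, so there cannot be many such $G$.

This gives both theorems in full generality in Section \ref{sec:main}. It also shows that the limit in $n$ exists for each fixed $\alpha$. Section \ref{sec:app}, which is not needed for these proofs, treats the edge-triangle model.

\section{Background}\label{sec:back}

We recall the language of graph limits; see \cite{L} for details. A graphon is a symmetric measurable function $h:[0,1]^2\to[0,1]$, and $\W$ is the set of graphons. Divide $[0,1]$ into consecutive intervals $J_1,\dots,J_n$ of length $1/n$. A graph $G\in\G_n$ with adjacency matrix $(G_{ij})$ is represented by the graphon $h^G$ that equals $G_{ij}$ on $J_i\times J_j$. For a measure preserving bijection $\sigma$ of $[0,1]$ write $f_\sigma(x,y)=f(\sigma x,\sigma y)$, and set
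\[
\dc(f,h)=\sup_{S,S'\subseteq[0,1]}\Big|\int_{S\times S'}(f-h)\Big|,
\qquad
\dl(f,h)=\inf_\sigma \dc(f_\sigma,h).
\]
Identifying graphons at $\dl$-distance zero gives the metric space $(\tW,\dl)$. We use the same letter for a graphon and its class. The edge density $e(h)=\int h$ is continuous on $\tW$, and we put $e(G)=e(h^G)$. Finally, let
\[
I(u)=\tfrac12u\log u+\tfrac12(1-u)\log(1-u),
\qquad I(h)=\int_{[0,1]^2}I(h(x,y))\,dx\,dy .
\]
If $h_k\to h$ in $L^1$, then $\dl(h_k,h)\le\dc(h_k,h)\to0$ and $I(h_k)\to I(h)$.

The proofs of the two main theorems quote only the following results.
\begin{itemize}
\item \emph{Compactness} \cite[Theorem 5.1]{LS2}. The space $(\tW,\dl)$ is compact.
\item \emph{Hoeffding's inequality} \cite{H}. If $X$ is a sum of at most $m$ independent centered variables, each with values in an interval of length $c$, then $\PR(|X|\ge s)\le2\exp(-2s^2/(mc^2))$ for $s>0$.
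\end{itemize}
Compactness is also used in \cite{KY} and in the proofs of the large deviation principle in \cite{CV,DM}. Its usual proof involves the weak regularity lemma (for one that does not, see \cite{DH}). It plays no part in our counting estimates.

We need one elementary property of $I$. For a graphon $g$ bounded away from $0$ and $1$, define
\[
\ell(f,g)=\frac12\int_{[0,1]^2}\big(f\log g+(1-f)\log(1-g)\big).
\]
Then $\ell(f,g)\le I(f)$, since $u\log v+(1-u)\log(1-v)$ is largest at $v=u$. Moreover, $\ell(\cdot,g)$ is $\dc$-continuous. Indeed, $f\mapsto\int f\phi$ is $\dc$-continuous when $\phi$ is a linear combination of indicators of rectangles. Such $\phi$ are dense in $L^1$, so by uniform approximation on $\W$ the same holds for every integrable $\phi$.

Given $h\in\W$ and $\eps>0$, take $g=(h+\eps)/(1+2\eps)$. Since $g\ge h/(1+2\eps)$ and $1-g\ge(1-h)/(1+2\eps)$, we have $\ell(h,g)\ge I(h)-\frac12\log(1+2\eps)>I(h)-\eps$. By continuity there is an $r>0$ such that
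\begin{equation}\label{near}
\ell(f,g)>I(h)-\eps\qquad\text{whenever }\dc(f,h)<r .
\end{equation}
As $I(f)=I(f_\sigma)\ge\ell(f_\sigma,g)$, it follows that $I(f)>I(h)-\eps$ whenever $\dl(f,h)<r$. Thus $I$ is well defined and lower semicontinuous on $\tW$. This is essentially the argument of \cite[Lemma 2.1]{CV}.

Let us compare what follows with earlier work. Kenyon and Yin, adapting Chatterjee and Diaconis \cite{CD} and Radin and Sadun \cite{RS1}, cut the range of $T$ into short intervals and apply the large deviation principle of Chatterjee and Varadhan \cite{CV} to each piece. The upper bound in \cite{CV} combines Szemer\'edi's lemma, a union over permutations, a net of step functions, and a separate large deviation principle in the weak topology. Regularity partitions also underlie the counting bounds of Hatami, Janson and Szegedy \cite{HJS} and the block model extension in \cite{BCGPS}. Dupuis and Medvedev \cite{DM} gave a short proof of another kind. It uses a relative entropy representation, the chain rule, a law of large numbers for arbitrary dependent edge laws, and limits in distribution of random graphons.

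Step 1 below replaces these arguments, and we have not seen it used for this purpose. Its ingredients are familiar. The sampled graph is that of Lov\'asz and Szegedy \cite{LS1}. Bounding the size of a set by the probabilities of its members is the method of types \cite{CT}. The use of Jensen's inequality is the variational lower bound on a likelihood with latent variables, as in \cite{DPR}. Step 2 is the lower bound of \cite{CV}, finished with Chebyshev's inequality, and Step 3 is the usual covering proof of Varadhan's lemma.

\section{Constrained exponential random graphs}\label{sec:main}

Fix $e\in[0,1]$ and a bounded continuous function $T:\tW\to\mathbb R$. For $A\subseteq\tW$ put
\[
Z_n(A)=\sum_{G\in\G_n:\;h^G\in A}\exp\big(n^2T(h^G)\big).
\]
Let $U_\alpha=\{h:|e(h)-e|<\alpha\}$ and $H_\alpha=\{h:|e(h)-e|\le\alpha\}$ be the open and closed strips in $\tW$. For $\alpha>0$, the conditional normalization constant and the conditional probability measure are
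\[
\psi^e_{n,\alpha}=\frac1{n^2}\log Z_n(U_\alpha),
\qquad
\PR^e_{n,\alpha}(h^G\in A)=\frac{Z_n(A\cap U_\alpha)}{Z_n(U_\alpha)} .
\]
Write $F=T-I$. This function is upper semicontinuous, so it attains its maximum on every nonempty closed subset of $\tW$. We use the conventions $\log0=\max\emptyset=-\infty$.

\begin{theorem}\label{main1}
For every $\alpha>0$ we have $\lim_{n\to\infty}\psi^e_{n,\alpha}=\max_{H_\alpha}F$. Furthermore,
\[
\psi^e:=\lim_{\alpha\to0}\lim_{n\to\infty}\psi^e_{n,\alpha}
=\max_{h\in\tW:\;e(h)=e}\big(T(h)-I(h)\big).
\]
\end{theorem}

\begin{proof}
Let $N_n(h,r)$ be the number of $G\in\G_n$ with $\dl(h^G,h)<r$.

\medskip\noindent
\emph{Step 1: for every $h\in\W$ and $\eps>0$ there is an $r>0$ such that, for all $n$,}
\begin{equation}\label{upper}
N_n(h,r)\le n^n\exp\big(n^2(\eps-I(h))\big).
\end{equation}
Take $g$ and $r$ as in \eqref{near}. Choose $x\in[0,1]^n$ uniformly, and join each pair $i<j$ independently with probability $g(x_i,x_j)$. The probability of obtaining $G$ is $Q(G)=\int_{[0,1]^n}\exp(L_G(x))\,dx$, where
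\[
L_G(x)=\sum_{i<j}\Big(G_{ij}\log g(x_i,x_j)+(1-G_{ij})\log\big(1-g(x_i,x_j)\big)\Big).
\]
Suppose that $\dl(h^G,h)<r$, and choose $\sigma$ so that $f=(h^G)_\sigma$ satisfies $\dc(f,h)<r$. The sets $B_i=\sigma^{-1}(J_i)$ partition $[0,1]$ into parts of measure $1/n$, and $f=G_{ij}$ on $B_i\times B_j$. The box $B=B_1\times\dots\times B_n$ has volume $n^{-n}$, and the average of $L_G$ over $B$ is
\[
n^2\sum_{i<j}\int_{B_i\times B_j}\big(f\log g+(1-f)\log(1-g)\big)\ \ge\ n^2\ell(f,g).
\]
The inequality holds because the integrand is symmetric, and is negative on the omitted blocks $B_i\times B_i$. By Jensen's inequality on $B$ and \eqref{near},
\[
Q(G)\ge\int_B\exp(L_G(x))\,dx\ge n^{-n}\exp\big(n^2\ell(f,g)\big)\ge n^{-n}\exp\big(n^2(I(h)-\eps)\big).
\]
Since $\sum_GQ(G)=1$, this proves \eqref{upper}.

\medskip\noindent
\emph{Step 2: for every $h\in\W$ and $r>0$,}
\begin{equation}\label{lower}
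\liminf_{n\to\infty}n^{-2}\log N_n(h,r)\ge-I(h).
\end{equation}
Let $p_{ij}$ be the average of $h$ on $J_i\times J_j$ for $i\ne j$, and let $p_{ii}=0$. The corresponding step graphons $h_n$ converge to $h$ in $L^1$. Let $G$ have independent edges with probabilities $p_{ij}$, and call its law $P$.

The supremum defining $\dc(h^G,h_n)$ is attained on unions of the $J_i$, because the integral is bilinear in the measures of the sets $S\cap J_i$ and $S'\cap J_j$. For each of these $4^n$ pairs $(S,S')$, the integral is a sum of at most $n^2/2$ independent centered terms, each with values in an interval of length $2/n^2$. Hoeffding's inequality gives
\[
P\big(\dc(h^G,h_n)\ge r/2\big)\le2\cdot4^n\exp(-r^2n^2/4)\to0 .
\]
The random variable $\log P(G)$ is also a sum of independent terms, one for each pair $i<j$. Its mean is $n^2I(h_n)$, and its variance is $O(n^2)$ since $u\log^2u$ is bounded on $(0,1]$. By Chebyshev's inequality, $n^{-2}\log P(G)\to I(h)$ in probability.

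So for any $\eps>0$ and all large $n$, the graphs with $\dl(h^G,h)<r$ and $P(G)\le\exp(n^2(I(h)+\eps))$ have total probability at least $1/2$. There are therefore at least $\frac12\exp(-n^2(I(h)+\eps))$ of them, which proves \eqref{lower}.

\medskip\noindent
\emph{Step 3: for closed $K\subseteq\tW$ and open $U\subseteq\tW$,}
\begin{equation}\label{laplace}
\limsup_{n\to\infty}\frac{\log Z_n(K)}{n^2}\le\max_KF,
\qquad
\liminf_{n\to\infty}\frac{\log Z_n(U)}{n^2}\ge\sup_UF .
\end{equation}
Fix $\eps>0$. Each $h\in K$ is the center of an open ball for which \eqref{upper} holds and on which $T<T(h)+\eps$. This ball contributes at most $n^n\exp(n^2(F(h)+2\eps))$ to $Z_n(K)$, and finitely many such balls cover $K$. Each $h\in U$ is the center of a ball inside $U$ on which $T>T(h)-\eps$. By \eqref{lower}, this ball contributes at least $\exp(n^2(F(h)-2\eps))$ to $Z_n(U)$ for large $n$. Letting $\eps\to0$ gives both bounds.

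\medskip\noindent
\emph{Step 4: the constraint.}
If $h\in H_\alpha$, then $(1-s)h+se\in U_\alpha$ for $0<s\le1$, and these graphons tend to $h$ in $L^1$ as $s\to0$. Hence $\sup_{U_\alpha}F=\max_{H_\alpha}F$. Now \eqref{laplace}, with $K=H_\alpha$ and $U=U_\alpha$, gives the first assertion of the theorem.

Next, for any closed $K$ and real $M$,
\begin{equation}\label{shrink}
F<M\text{ on }K\cap H_0\quad\Longrightarrow\quad F<M\text{ on }K\cap H_\alpha\text{ for all small }\alpha>0,
\end{equation}
because the nested compact sets $K\cap H_\alpha\cap\{F\ge M\}$ have empty intersection. Taking $K=\tW$ shows that $\max_{H_\alpha}F$ decreases to $\max_{H_0}F$ as $\alpha\to0$. This is the second assertion.
\end{proof}

Let $\tilde H=\{h\in H_0:F(h)=\psi^e\}$ be the maximizing set, which is nonempty and compact. The same estimates locate a typical graph.

\begin{theorem}\label{main2}
For every $\eta>0$ there is a $\gamma>0$ such that, for every sufficiently small $\alpha>0$ and all large enough $n$,
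\[
\PR^e_{n,\alpha}\big(\dl(h^G,\tilde H)\ge\eta\big)\le\exp(-\gamma n^2).
\]
\end{theorem}

\begin{proof}
Let $K=\{h:\dl(h,\tilde H)\ge\eta\}$. The compact set $K\cap H_0$ contains no maximizer, so $F<\psi^e-2\gamma$ on it for some $\gamma>0$. By \eqref{shrink}, the same holds on $K\cap H_\alpha$ for all small $\alpha$. The probability in question is at most $Z_n(K\cap H_\alpha)/Z_n(U_\alpha)$. Since $H_0\subseteq U_\alpha$, \eqref{laplace} gives
\[
\limsup_{n\to\infty}\frac1{n^2}\log\frac{Z_n(K\cap H_\alpha)}{Z_n(U_\alpha)}\le(\psi^e-2\gamma)-\psi^e=-2\gamma .\qedhere
\]
\end{proof}

Other constraints can be treated in the same way. Replace $e(\cdot)$ by any continuous map $\tW\to\mathbb R^d$, such as a list of subgraph densities, and replace $e$ by a value that it attains. Only the first paragraph of Step 4 is lost. The lower and upper limits of $\psi^e_{n,\alpha}$ still lie between $\max_{H_0}F$ and $\max_{H_\alpha}F$. Thus Theorem \ref{main2} holds unchanged, and the formula for $\psi^e$ holds with either one as the inner limit.

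\section{An application}\label{sec:app}

In the repulsive edge-triangle model, $T=\beta t$ with $\beta\le0$, where
\[
t(h)=\int_{[0,1]^3}h(x,y)h(y,z)h(z,x)\,dx\,dy\,dz
\]
is the triangle density, a continuous function on $\tW$ \cite{L}. Write $\psi^{e,\beta}$ for $\psi^e$. Kenyon and Yin \cite[Section 4]{KY} showed that $\psi^{e,\beta}$ fails to be analytic in $\beta$, and that for $e=1/2$ it has exactly one singularity, a jump in the derivative. The estimates \eqref{RS} below and the optimizer at $e=1/2$ are due to Radin and Sadun \cite{RS2}. We include their short derivations, and note that they give the jump at every density.

\begin{theorem}
Let $0<e<1$. There is a finite $\beta^c\le-2$ such that $\psi^{e,\beta}=\beta e^3-I(e)$ for $\beta^c\le\beta\le0$, and the two one-sided derivatives in $\beta$ at $\beta^c$ differ by at least $|\beta^c|^{-3}$. If $e=1/2$, then $\psi^{e,\beta}$ is analytic at every other $\beta<0$.
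\end{theorem}

\begin{proof}
For $h\in H_0$ put $D(h)=e^3-t(h)$ and $R(h)=I(h)-I(e)$. By Theorem \ref{main1},
\[
\varphi(b):=\psi^{e,-b}+be^3+I(e)=\max_{h\in H_0}\big(bD(h)-R(h)\big).
\]
This function is convex and continuous, and taking $h\equiv e$ shows that it is nonnegative. Write $h=e+u$ and $\rho=\|u\|_2$, so that $\int u=0$ and $\rho^2\le e(1-e)\le1/4$. Expanding the product gives
\[
t(h)=e^3+3e\int\Big(\int u(x,y)\,dy\Big)^2dx+t(u),
\]
and $|t(u)|\le\rho^3$ by the Cauchy--Schwarz inequality. Together with $I''\ge2$, this yields
\begin{equation}\label{RS}
D(h)\le\rho^3,\qquad R(h)\ge\rho^2 .
\end{equation}
If $b\ge0$ and $\varphi(b)>0$, a maximizer satisfies $b\rho^3\ge bD(h)>\rho^2$. Hence $b>1/\rho\ge2$ and $D(h)>b^{-3}$.

Let $v=1$ on $[0,1/2]$ and $v=-1$ on $(1/2,1]$. For $0<s\le\min(e,1-e)$, the bipodal graphon $e-s\,v(x)v(y)$ has $D=s^3$, so $\varphi(b)>0$ for large $b$. The zero set of $\varphi$ in $[0,\infty)$ is therefore an interval $[0,b_c]$ with $2\le b_c<\infty$. For $b'>b>b_c$, a maximizer at $b$ shows that $\varphi(b')\ge(b'-b)b^{-3}$. Letting $b\downarrow b_c$, we find that the right derivative of $\varphi$ at $b_c$ is at least $b_c^{-3}$. The left derivative is $0$. This proves the first claim, with $\beta^c=-b_c$.

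Now let $e=1/2$. The function
\[
k(s)=I(\tfrac12+s)-I(\tfrac12)=\sum_{j\ge1}\frac{(2s)^{2j}}{4j(2j-1)}
\]
is convex in $s^2$, so $R(h)\ge k(\rho)$ by Jensen's inequality. The bipodal graphon with $s=\rho$ attains both this bound and $D=\rho^3$. Hence, for $b\ge0$,
\[
\varphi(b)=\max_{0\le s\le1/2}\big(bs^3-k(s)\big).
\]
The derivative of $bs^3-k(s)$ is $s^2(3b-w(s))$, where $w(s)=s^{-2}\operatorname{artanh}(2s)$. The series of $w$ shows that it is strictly convex on $(0,1/2)$, and it tends to infinity at both ends. For $b>b_c$ the maximum is positive, so $w<3b$ somewhere. Thus $w=3b$ has exactly two roots, and the maximum is attained at the larger one, where $w'>0$. By the implicit function theorem this root is analytic in $b$, and so is $\varphi$.
\end{proof}

\end{document}
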